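\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Dr}{\mathcal{D}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\negl}{\mathrm{negl}}

\begin{document}
\title{Sequential Transmission with Noiseless Feedback:\\
The Optimal Average Blocklength up to a Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the smallest average blocklength with which $M$ messages can be sent at error probability $\epsilon$ over a discrete memoryless channel with full, noiseless feedback. Yang and Wesel bounded this quantity for the binary symmetric channel (BSC) by analyzing the small-enough difference (SED) encoder. Their bound has since been refined, but the best converse, due to Yavas, matches it only up to a remainder that need not be bounded. We first tighten the bound for the SED encoder. We then prove that, for every channel with capacity $C>0$, the optimum equals $(1-\epsilon)\big[\frac{\log M}{C}+\frac{\log(\log M+1/\epsilon)}{C_1}\big]$ up to a constant that depends on neither $M$ nor $\epsilon$, where $C_1$ is Burnashev's divergence. For the BSC we also locate the constant term. As $M\to\infty$, the optimum lies at most half a channel use below, and at most two channel uses above, an explicit formula, for every crossover probability and every $\epsilon$.
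\end{abstract}

\section{Introduction}

Feedback leaves the capacity of a discrete memoryless channel (DMC) unchanged \cite{Shannon1956}, yet with a variable blocklength it greatly improves reliability. Burnashev \cite{Burnashev1976} found the optimal error exponent. His scheme spends about $\log M/C$ channel uses in a \emph{communication phase} and about $\log(1/\epsilon)/C_1$ in a \emph{confirmation phase}. His converse loses, among other terms, one of order $\log\log(M/\epsilon)$.

For the binary symmetric channel (BSC), Horstein \cite{Horstein1963} proposed splitting the posterior into two halves at each step. Naghshvar \emph{et al.} \cite{Naghshvar2012,Naghshvar2015} introduced a deterministic rule of this kind, now called the \emph{small-enough difference} (SED) encoder. Yang and Wesel \cite{YangWesel} bounded its average blocklength by a first-passage analysis of the confirmation phase. Yang \emph{et al.} \cite{Yang2022}, Antonini \emph{et al.} \cite{Antonini2024} and Yavas \cite{YavasPM} refined the bound or extended it to other binary-input channels.

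Converse bounds have lagged behind. For fixed $\epsilon$ and average blocklength $N$, Polyanskiy \emph{et al.} \cite{Polyanskiy2011} determined the largest $\log M$ up to $O(\log N)$. Yavas and Tan \cite{YavasTan} achieved the second-order term $-\frac{C}{C_1}\log N$, and Yavas \cite{YavasConverse} recently proved it optimal up to $o(\log N)$. It remained unknown, even for the BSC, whether any scheme is within a bounded number of channel uses of the optimum.

This paper makes three contributions. We lower the constant in the bound for the SED encoder. We determine the optimal average blocklength of every DMC up to an additive constant, uniformly in $M$ and $\epsilon$. For the BSC, we confine that constant to a window whose width is bounded by an absolute number of channel uses. The resulting formula says that all message bits but one are sent at capacity, and the last bit costs as much as a sequential test between two hypotheses.

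Our analysis charges each channel use with the information by which it falls short of capacity, and sums these charges with a potential function of the largest posterior. Tracking the posterior entropy is Burnashev's idea. The log-odds potential comes from Wald \cite{Wald} and Naghshvar \emph{et al.} \cite{Naghshvar2015}, the treatment of fallbacks from \cite{YangWesel}, and stopping at time zero from \cite{Polyanskiy2011}. Berlin \emph{et al.} \cite{Berlin2009} also split a converse into two time intervals. Yavas \cite{YavasConverse} compared the entropy and log-odds drifts, and used R\'enyi entropy to show that a good code ends with a largest posterior near $0$ or $1$. We use a smoothed entropy for that purpose, which costs only $o(1)$ channel uses.

Sec.~\ref{sec:setup} sets up the problem. Sec.~\ref{sec:main} states and proves the main results, with technical lemmas deferred to the appendices. Sec.~\ref{sec:num} compares the bounds.

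\section{Problem Setup}\label{sec:setup}

Logarithms are natural, and $h$ is the binary entropy function. A DMC has finite alphabets and output law $W_x$ on input $x$. Outputs that never occur are deleted. Let $C>0$ be the capacity, $P^*$ a capacity-achieving input law and $Q^*$ its output law. Then $D(W_x\|Q^*)\le C$ for all $x$, with equality on the support of $P^*$. Put
\begin{align*}
C_1=\max_{x,x'}D(W_x\|W_{x'}),\qquad C_2=\max_{x,x',y}\log\frac{W_x(y)}{W_{x'}(y)} .
\end{align*}
Both are finite exactly when all transition probabilities are positive. Terms divided by $C_1$ are read as $0$ when $C_1=\infty$. For the BSC$(p)$, $0<p<1/2$, we write $q=1-p$ and $d=q-p$, so that
\begin{align*}
C=\log2-h(p),\qquad C_2=\log\frac qp,\qquad C_1=dC_2 .
\end{align*}

The message $\theta$ is uniform on $\Omega=\{1,\dots,M\}$, $M\ge2$. As in \cite{Polyanskiy2011}, the terminals may share randomness independent of $\theta$. Let $\F_t$ be generated by this randomness and the outputs $Y^t$. The input $X_{t+1}$ is determined by $\theta$ and $\F_t$. The receiver stops at an $\F_t$-stopping time $\tau\ge0$ and outputs an estimate $\hat\theta$. Define
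\begin{align*}
\ell^*(M,\epsilon)=\inf\big\{\E[\tau]:\Pr\{\hat\theta\neq\theta\}\le\epsilon\big\},\qquad L=\frac{\log M}{C}.
\end{align*}
The \emph{belief state} $\brho(t)$ has entries $\rho_i(t)=\Pr\{\theta=i\mid\F_t\}$. A message with the largest posterior is called the \emph{leader}, and we write $r_t=\max_i\rho_i(t)$ and $\delta_t=1-r_t$. The error probability is at least $\E[\delta_\tau]$, with equality if $\hat\theta$ is the leader.

On the BSC, an encoder partitions $\Omega$ into the sets $S_0,S_1$ of messages that send $0$ and $1$. Let $\Delta=\sum_{i\in S_0}\rho_i-\sum_{i\in S_1}\rho_i$. An SED encoder chooses any partition with
\begin{align}
0\le\Delta\le\min_{i\in S_0}\rho_i .\label{eq:sed}
\end{align}
A partition minimizing $|\Delta|$ qualifies after relabeling. If some $\rho_i\ge1/2$, then \eqref{eq:sed} \emph{isolates} $i$, meaning that one of the two sets is $\{i\}$. If $r_t<1/2$, then $|S_0|\ge2$. In that case $\Delta$ is at most the second largest posterior, and $\Delta\le(1+\Delta)/4$, that is, $\Delta\le1/3$. For $0<\epsilon<1/2$ the SED scheme stops at
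\begin{align}
\tau=\min\{t:r_t\ge1-\epsilon\}\label{eq:stop}
\end{align}
and outputs the leader. Let $n=\big\lceil\frac1{C_2}\log\frac{1-\epsilon}{\epsilon}\big\rceil$.

\begin{theorem}[Yang and Wesel \cite{YangWesel}]\label{thm:yw}
On the BSC$(p)$, the SED scheme satisfies
\begin{align*}
\E[\tau]\le\frac{\log M}{C}+\frac nd+\frac pd\left(\frac{C_1+C_2}{C}-\frac1d\right)+\frac{C_1}{C}.
\end{align*}
\end{theorem}

\section{The Potential Analysis on Average Blocklengths}\label{sec:main}

Our first result concerns the same scheme as Theorem~\ref{thm:yw}.

\begin{theorem}\label{thm:sed}
For every BSC$(p)$, $M\ge2$ and $0<\epsilon<1/2$, every scheme obeying \eqref{eq:sed} and \eqref{eq:stop} satisfies
\begin{align}
\E[\tau]\le\frac{\log(M/2)+9/16}{C}+\frac{n+1}{d}.\label{eq:sedbound}
\end{align}
\end{theorem}

The main result covers all channels and the whole range of parameters.

\begin{theorem}\label{thm:dmc}
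For every DMC with $C>0$ there is a constant $K$ such that, for all $M\ge2$ and $0<\epsilon<1$,
\begin{align}
\left|\,\ell^*(M,\epsilon)-(1-\epsilon)\left[\frac{\log M}{C}+\frac{\log\big(\log M+\frac1\epsilon\big)}{C_1}\right]\right|\le K .\label{eq:dmc}
\end{align}
If $C_1=\infty$, this also holds for $\epsilon=0$.
\end{theorem}

Inverting \eqref{eq:dmc} gives the following.

\begin{corollary}\label{cor:third}
For fixed $\epsilon\in(0,1)$, the largest number of messages compatible with $\E[\tau]\le N$ satisfies
\begin{align*}
\log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}-\frac{C}{C_1}\log N+O(1).
\end{align*}
\end{corollary}

To describe the constant term, define for $a>0$
\begin{align}
\Lambda(a,\epsilon)=\min_{0<\eta\le\epsilon}\frac{1-\epsilon}{1-\eta}\left[a+\frac{\log(1/\eta)}{C_1}\right].\label{eq:Lambda}
\end{align}
As $a\to\infty$, this equals $a+\log(1/\epsilon)/C_1$ if $\epsilon a\to0$, and $(1-\epsilon)[a+\log(eC_1a)/C_1]+o(1)$ if $\epsilon$ is fixed. For the BSC put
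\begin{align*}
\kappa_-=\frac{2p}{d}+\frac1{qC_2}-\frac{pC_2}{C},\qquad
\kappa_+=\frac{1+\min\{1,C_2/8\}}{d}-\frac2{C_2}.
\end{align*}

\begin{theorem}\label{thm:bsc}
For every BSC$(p)$ we have $0\le\kappa_-<1/2$ and $0<\kappa_+<2$, and the following hold.

(a) For all $M\ge2$ and $0<\epsilon\le p$,
\begin{align}
\ell^*(M,\epsilon)\ge\frac{\log(M/2)-\epsilon\log(M-1)}{C}+\frac{1-2\epsilon}{C_1}\log\frac{1-\epsilon}{\epsilon}-\kappa_- .\label{eq:bscconv}
\end{align}

(b) As $M\to\infty$, uniformly in $\epsilon\in(0,1)$,
\begin{align}
-\kappa_--o(1)\le\ell^*(M,\epsilon)-\Lambda\left(\frac{\log(M/2)}{C},\epsilon\right)\le\kappa_++o(1).\label{eq:window}
\end{align}
\end{theorem}

\subsection{Previous Results of Yang et al., Antonini et al. and Yavas}

The closed-form upper bounds for the BSC in \cite{Yang2022,Antonini2024,YavasPM}, under the stopping rule \eqref{eq:stop}, all exceed
\begin{align}
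\frac{\log(M-1)}{C}+\frac nd+\frac{\log2q}{qC}.\label{eq:prior}
\end{align}
Sec.~\ref{sec:num} compares this with \eqref{eq:sedbound}. On the converse side, the closest result is \cite[Th.~1]{YavasConverse}. It assumes that $C_1<\infty$, that $\epsilon$ is bounded away from $1$, and that $\frac1N\log\frac1\epsilon$ stays below and away from $C_1$. It gives
\begin{align*}
\log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}-\frac C{C_1}A+o(A),\qquad A=\max\Big\{\log N,\log\frac1\epsilon\Big\}.
\end{align*}
Theorem~\ref{thm:dmc} removes these assumptions and bounds the remainder. Its main new content is the lower bound on $\ell^*$. Upper bounds of the form $L+\log(1/\epsilon)/C_1+O(1)$ go back to Burnashev \cite{Burnashev1976}, and explicit ones for binary-input channels appear in \cite{Yang2022,YavasPM}. We include a short proof that covers every DMC.

\begin{remark}
The bounded remainder in \eqref{eq:dmc} does not converge in general. For the binary erasure channel, the exact formula of \cite{YavasConverse} contains the redundancy of a Huffman code, which oscillates with $M$. For the BSC we do not determine the position of $\ell^*$ inside the window \eqref{eq:window}.
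\end{remark}

\subsection{Drifts of the Belief State}

Suppose that message $i$ is assigned the input $x_i$ at time $t$. The next output has law $Q_t=\sum_i\rho_iW_{x_i}$ and carries the information $I_t=\sum_i\rho_iD(W_{x_i}\|Q_t)\le C$. For a function $\Phi$ of the belief state, let $\Dr\Phi=\E[\Phi(\brho(t+1))\mid\F_t]-\Phi(\brho(t))$. Bayes' rule gives, for the entropy $H$ and the Euclidean norm,
\begin{align}
\Dr H=-I_t,\qquad \Dr\|\brho\|^2=\sum_i\rho_i^2\,\chi^2(W_{x_i}\|Q_t).\label{eq:drifts}
\end{align}
Since $\brho(t)$ is a martingale, $\Dr\Phi\ge0$ for every convex $\Phi$. If $\Phi(\brho(t))$ has bounded increments and $\sigma\le\tau$ are stopping times of finite mean, then
\begin{align}
\E\big[\Phi(\brho(\tau))-\Phi(\brho(\sigma))\big]=\E\sum_{\sigma\le t<\tau}\Dr\Phi .\label{eq:dynkin}
\end{align}
When $\tau$ is not yet known to have finite mean, we apply \eqref{eq:dynkin} to $\min\{\tau,m\}$ and let $m\to\infty$. We record two further facts for $C_1<\infty$. Each $1-\rho_i$ changes by a factor in $[e^{-C_2},e^{C_2}]$ per step, and hence so does $\delta_t$. Also, if the leader sends $x$, then
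\begin{align}
I_t\le\sum_i\rho_iD(W_{x_i}\|W_x)\le\delta_tC_1 .\label{eq:Ismall}
\end{align}

Our schemes use two kinds of steps. In a \emph{random step}, the $x_i$ are drawn independently from $P^*$. For these schemes $\F_t$ contains only the draws made so far, and $I_t$ and $\Dr$ are averaged over the next draw. In a \emph{confirmation step}, the leader sends $x^+$ and all other messages send $x^-$, where $D(W_{x^+}\|W_{x^-})=C_1$.

\begin{lemma}\label{lem:steps}
There are positive constants $k_0,k_1,k_2$, depending only on the channel, with the following properties.

(a) In a random step with $r_t\le1/2$, we have $C-I_t\le k_1\|\brho\|^2$ and $\Dr\|\brho\|^2\ge k_0\|\brho\|^2$.

(b) If $C_1<\infty$, a confirmation step with $r_t\ge1/2$ has $\Dr\log(1/\delta)\ge(1-2\delta_t)C_1$. In any scheme, the sum of $\delta_t$ over all such steps has expectation at most $k_2$.
\end{lemma}
\begin{IEEEproof}
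See Appendix~\ref{app:steps}.
\end{IEEEproof}

\subsection{The Episode Analysis: Proof of Theorem~\ref{thm:sed}}

Consider the BSC. For $|s|<1$ define
\begin{align*}
\varphi(s)=\log2-h\Big(\frac{1+s}2\Big)=\sum_{k\ge1}\frac{s^{2k}}{2k(2k-1)},\qquad
\psi(s)=s\log\frac{1+s}{1-s}=\sum_{k\ge1}\frac{2s^{2k}}{2k-1}.
\end{align*}
Then $C=\varphi(d)$, $C_1=\psi(d)$, and a partition yields $I_t=C-\varphi(d\Delta)$. The series show that $\varphi(d\Delta)\le C\Delta^2$. For a posterior $r$, write $s=2r-1$ and $u=\log\frac r{1-r}$, and set
\begin{align*}
f(r)=\frac{\psi(s)}{C_1}-\frac{\varphi(s)}{C},\qquad w(r)=\frac{rd}{q}.
\end{align*}
If a message with posterior $r$ is isolated, its log-odds $u$ moves by $\pm C_2$. We call the resulting posteriors $r_\pm$.

\begin{lemma}\label{lem:f}
(a) If a message with posterior $r$ is isolated and $r'$ is its next posterior, then $\E[f(r')]-f(r)=1-I_t/C$.

(b) We have $f\le0$ on $[p,q]$. For $r\in[1/2,q]$,
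\begin{align*}
\frac{|f(r)|}{w(r)}\le\min\left\{\frac{C_2-u}{C_1},\ \frac1d-\frac2{C_2}\right\}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:f}.
\end{IEEEproof}

We divide time as follows. Whenever $r_t\ge1/2$ and no episode is running, an \emph{episode} begins, with the leader as its \emph{candidate}. Let $u$ be the candidate's log-odds at that moment. A target $u+kC_2$ is chosen, where $k\ge0$ is a bounded, possibly random, integer. The candidate is isolated until its log-odds reaches the target (\emph{success}) or $u-C_2$ (\emph{failure}). Let $\tau'$ be the time of the first success. Steps outside episodes have $r_t<1/2$ and are called \emph{free}.

Every episode starts with $u\in[0,C_2]$. Indeed, either it starts at time $0$, or its candidate has just failed, or its candidate had posterior at most $1/2$ one step earlier.

\begin{lemma}\label{lem:episodes}
Suppose that each free step is a random step or obeys \eqref{eq:sed}. Let $r^*$ and $U^*$ be the starting posterior and the target of the successful episode. Then
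\begin{align}
\E[\tau']\le\frac{\log(M/2)}{C}+\E\left[\frac{U^*}{C_1}+\frac{|f(r^*)|}{w(r^*)}\right]+\Gamma,\qquad
\Gamma=\E\sum_{t<\tau'\ \mathrm{free}}\frac{\varphi(d\Delta_t)}{C}.\label{eq:episodes}
\end{align}
\end{lemma}
\begin{IEEEproof}
The candidate's posterior is a martingale. An episode that starts at $r$ therefore succeeds, whatever its target, with probability
\begin{align*}
\pi\ge\frac{r-r_-}{1-r_-}=w(r)\ge\frac d{2q}.
\end{align*}
Each episode has bounded expected length. A free step has $I_t\ge C/2$, because $\Delta^2\le1/9$ under \eqref{eq:sed} and $\E[\Delta^2]=\|\brho\|^2\le1/2$ in a random step. By \eqref{eq:drifts}, there are at most $2L$ free steps on average. Hence $\E[\tau']<\infty$, and \eqref{eq:dynkin} gives
\begin{align}
\E[\tau']=\frac{\log M-\E[H(\brho(\tau'))]}{C}+\E\sum_{t<\tau'}\Big(1-\frac{I_t}{C}\Big).\label{eq:loss}
\end{align}
The free steps contribute $\Gamma$ to the last sum. By Lemma~\ref{lem:f}, an episode that starts at $r$ and has target posterior $\bar r$ contributes in expectation
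\begin{align*}
\pi f(\bar r)+(1-\pi)f(r_-)-f(r)\le\pi\left[f(\bar r)+\frac{|f(r)|}{w(r)}\right],
\end{align*}
where we used $r_-\in[p,1/2]$. Exactly one episode succeeds, so the episodes together contribute at most $\E[f(r_{\tau'})+|f(r^*)|/w(r^*)]$. Finally, $H(\brho(\tau'))\ge h(r_{\tau'})$ and
\begin{align*}
f(r_{\tau'})-\frac{h(r_{\tau'})}{C}=\frac{(2r_{\tau'}-1)U^*}{C_1}-\frac{\log2}{C}\le\frac{U^*}{C_1}-\frac{\log2}{C}.
\end{align*}
Substituting into \eqref{eq:loss} proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sed}]
An SED encoder isolates the candidate throughout each episode. Take $k=n$, so that $\tau\le\tau'$. By Lemma~\ref{lem:f}(b), the bracket in \eqref{eq:episodes} is at most $(n+1)C_2/C_1=(n+1)/d$.

It remains to bound $\Gamma$. In a free step, $S_0$ has mass $(1+\Delta)/2$ and each of its members has posterior at least $\Delta$. Keeping only $S_0$ in \eqref{eq:drifts},
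\begin{align*}
\Dr\|\brho\|^2\ge\frac{\Delta(1+\Delta)}2\cdot\frac{d^2(1-\Delta)^2}{1-d^2\Delta^2}.
\end{align*}
Since $\varphi(x)\le x^2/(2(1-x^2))$ and $\Delta\le1/3$,
\begin{align*}
\varphi(d\Delta)\le\frac{\Delta}{(1+\Delta)(1-\Delta)^2}\,\Dr\|\brho\|^2\le\frac9{16}\,\Dr\|\brho\|^2 .
\end{align*}
The function $\|\brho\|^2$ is convex and lies in $[0,1]$. Thus \eqref{eq:dynkin} gives $\Gamma\le9/(16C)$.
\end{IEEEproof}

\subsection{The Converse Analysis}

In this subsection $C_1<\infty$, and all shared randomness is included in $\F_0$.

\begin{definition}\label{def:pot}
Let $\kappa\ge0$. A function $F:[0,1)\to[0,\infty)$ is a \emph{$\kappa$-potential} if
\begin{enumerate}
\item $F=0$ on $[0,1/2]$, and $F(1-\delta)$ is a Lipschitz function of $\log\delta$;
\item $I_t/C+\Dr F(r)\le1$ for every belief state and every assignment of inputs;
\item $F(1-\delta)\ge\frac{\log(1/\delta)}{C_1}-\kappa-K_F\sqrt\delta$ for some $K_F\ge0$ and all $\delta\in(0,1]$.
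\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pot}
(a) Every DMC with $C>0$ and $C_1<\infty$ has a $\kappa$-potential for some $\kappa$.

(b) For the BSC, let $F(r)=f(r)-f'(q)(r-q)$ for $r\ge q$ and $F(r)=0$ for $r<q$. Then $F$ is convex and nondecreasing, and it is a $\kappa$-potential with $\kappa=\frac{\log2}{C}+\kappa_-$. Moreover, $\kappa_-=pf'(q)\in[0,1/2)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:pot}.
\end{IEEEproof}

By property 2 and \eqref{eq:dynkin}, every code with $\E[\tau]<\infty$ satisfies
\begin{align}
\E[\tau]\ge\frac{\log M-\E[H(\brho(\tau))]}{C}+\E[F(r_\tau)].\label{eq:basic}
\end{align}
Fano's inequality bounds the terminal entropy by about $\epsilon\log M$, which suffices only for small $\epsilon$. The next lemma covers every $\epsilon$.

\begin{lemma}\label{lem:conv}
If the channel has a $\kappa$-potential, then $\ell^*(M,\epsilon)\ge\Lambda(L-\kappa,\epsilon)-o(1)$ as $M\to\infty$, uniformly in $\epsilon\in(0,1)$.
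\end{lemma}
\begin{IEEEproof}
Fix a code with $\E[\tau]<\infty$ and $\E[\delta_\tau]\le\epsilon$. If $\epsilon\le L^{-2}$, then \eqref{eq:basic}, Fano's inequality, property 3 and Jensen's inequality give $\E[\tau]\ge L-\kappa+\log(1/\epsilon)/C_1-o(1)$. This suffices, by taking $\eta=\epsilon$ in \eqref{eq:Lambda}. So assume $\epsilon>L^{-2}$, and put
\begin{align*}
\xi=L^{2/3},\quad T=\lfloor L-3\xi/C\rfloor,\quad\sigma=\min\{\tau,T\},\quad\Ev=\{\tau>T\},\quad b=e^{-6\xi}.
\end{align*}
We write $\negl$ for any nonnegative quantity that is $O(\exp(-cL^{1/3}))$, where $c>0$ and the implied constant depend only on the channel and $F$. Define the smoothed entropy
\begin{align*}
H_b(\brho)=-\sum_i\rho_i\log(\rho_i+b).
\end{align*}

\emph{Step 1: no posterior is large at time $\sigma$.} By Bayes' rule, $M\rho_\theta(t)=e^{S_t}R_t$, where
\begin{align*}
S_t=\sum_{j\le t}\log\frac{W_{X_j}(Y_j)}{Q^*(Y_j)},\qquad R_t=\prod_{j\le t}\frac{Q^*(Y_j)}{Q_{j-1}(Y_j)}.
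\end{align*}
The process $R_t$ is an $\F_t$-martingale of mean $1$. The process $N_t=S_t-\sum_{j\le t}D(W_{X_j}\|Q^*)$ is a martingale for the filtration enlarged by $\theta$, with increments at most $2C_2$ in absolute value. Moreover, $S_t\le Ct+N_t$. Azuma's and Markov's inequalities give
\begin{align*}
\Pr\{|N_\sigma|>\xi\}\le2e^{-\xi^2/(8C_2^2L)},\qquad\Pr\{R_\sigma>e^\xi\}\le e^{-\xi}.
\end{align*}
Outside these two events, $\rho_\theta(\sigma)\le R_\sigma e^{N_\sigma-3\xi}\le e^{-\xi}$. Hence $\E[r_\sigma^2]\le\E\|\brho(\sigma)\|^2=\E[\rho_\theta(\sigma)]=\negl$. By property 1, $F(r_\sigma)$ is $O(L)$ and vanishes unless $r_\sigma>1/2$. Therefore
\begin{align}
\E[r_\sigma]=\negl,\qquad\E[F(r_\sigma)]=\negl.\label{eq:strong}
\end{align}

\emph{Step 2: the time before $\sigma$.} Let $G=M\rho_\theta(\sigma)+Mb\mathbf 1_{\Ev}$. On $\Ev^c$ we have $\E[\log G\mid\F_\sigma]=\log M-H(\brho(\sigma))\ge0$. On $\Ev$ it equals $\log M-H_b(\brho(T))$. For large $M$ we have $Mbe^{-CT}\le e^{-2\xi}$, so
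\begin{align*}
Ge^{-C\sigma-N_\sigma}\le R_\sigma+e^{-2\xi-N_\sigma}\le(R_\sigma+e^{-\xi})\,e^{(-N_\sigma-\xi)^+}.
\end{align*}
Take logarithms and expectations. We have $\E[N_\sigma]=0$, $\E\log(R_\sigma+e^{-\xi})\le\log(1+e^{-\xi})$, and $\E(-N_\sigma-\xi)^+=\negl$. It follows that
\begin{align}
C\,\E[\sigma]\ge\E\big[\log M-H_b(\brho(T));\,\Ev\big]-\negl.\label{eq:before}
\end{align}

\emph{Step 3: the time after $\sigma$.} The difference $H-H_b=\sum_i\rho_i\log(1+b/\rho_i)$ is concave, so $\Dr H_b\ge\Dr H=-I_t$. By property 2 and \eqref{eq:dynkin},
\begin{align}
\E[\tau-\sigma]\ge\E\left[\frac{H_b(\brho(T))-H_b(\brho(\tau))}{C}+F(r_\tau)-F(r_T);\,\Ev\right].\label{eq:after}
\end{align}
The gain from smoothing is that $H_b(\brho)\le-r\log r+\delta\log(1/b)\le(1+6\xi)\delta$. Combining \eqref{eq:strong}--\eqref{eq:after},
\begin{align}
\E[\tau]\ge\E\left[L+F(r_\tau)-\frac{1+6\xi}{C}\,\delta_\tau;\,\Ev\right]-\negl.\label{eq:sum}
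\end{align}

\emph{Step 4: optimization.} Let
\begin{align*}
g_0(\eta)=\frac{L-\kappa+\log(1/\eta)/C_1}{1-\eta},\qquad
g(\eta)=g_0(\eta)-\frac{K_F\sqrt\eta+(1+6\xi)\eta/C}{1-\eta},
\end{align*}
and $g^*=\min_{\eta\le\epsilon}g_0(\eta)$. Then $\Lambda(L-\kappa,\epsilon)=(1-\epsilon)g^*$. The choice $\eta=L^{-2}$ shows that $g^*\le L+O(\log L)$.

If $\Pr\{\Ev\}=0$, then $1-\epsilon=\negl$ by \eqref{eq:strong}, and there is nothing to prove. Otherwise let $\bar\eta=\E[\delta_\tau\mid\Ev]$. By \eqref{eq:strong},
\begin{align}
1-\epsilon\le\E[r_\tau]\le\Pr\{\Ev\}(1-\bar\eta)+\negl,\label{eq:success}
\end{align}
and in particular $\bar\eta\le\epsilon+\negl$. Property 3 and Jensen's inequality turn \eqref{eq:sum} into
\begin{align*}
\E[\tau]\ge\Pr\{\Ev\}(1-\bar\eta)\,g(\bar\eta)-\negl.
\end{align*}
In view of \eqref{eq:success}, it suffices to show that $g(\bar\eta)\ge g^*-o(1)$.

If $\bar\eta\ge L^{-5/6}$, then $(1-\bar\eta)g(\bar\eta)\ge L-O(L^{5/6})\bar\eta\ge L-L\bar\eta/2$. Hence $g(\bar\eta)\ge L+L^{1/6}/2\ge g^*$ for large $M$.

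If $\bar\eta<L^{-5/6}$, then $g(\bar\eta)=g_0(\bar\eta)-o(1)$. When $\bar\eta\le\epsilon$ we have $g_0(\bar\eta)\ge g^*$. When $\bar\eta>\epsilon$ we have $\log(\bar\eta/\epsilon)\le L^2\cdot\negl$, so $g_0(\bar\eta)\ge g_0(\epsilon)-o(1)\ge g^*-o(1)$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:dmc}}

\emph{Lower bound.} If $C_1=\infty$, then \eqref{eq:drifts} and Fano's inequality give $C\,\E[\tau]\ge(1-\epsilon)\log M-\log2$. Now let $C_1<\infty$. For large $M$, Lemmas~\ref{lem:pot} and \ref{lem:conv} give $\ell^*\ge\Lambda(L,\epsilon)-\kappa-1$. For $\eta\le\epsilon$, the inequality $x\ge\log x$ yields
\begin{align*}
\frac{L+\log(1/\eta)/C_1}{1-\eta}\ge L+\eta L+\frac{\log(1/\eta)}{C_1}\ge L+\frac{\max\{\log(1/\epsilon),\log(C_1L)\}}{C_1}.
\end{align*}
Since $C_1L\ge\log M$, the maximum is at least $\log(\log M+1/\epsilon)-\log2$, as required. For the finitely many remaining $M$, \eqref{eq:basic} and property 3 give $\E[\tau]\ge\log(1/\epsilon)/C_1-\kappa-K_F$, which is enough.

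\emph{Upper bound.} Fix $\eta<1/2$. Make a random step when $r_t\le1/2$ and a confirmation step otherwise, and stop when $\delta_t\le\eta$. Let $n_0$ and $n_1$ be the expected numbers of steps of the two kinds. By Lemma~\ref{lem:steps}(a), the sum of $\|\brho\|^2$ over random steps has expectation at most $1/k_0$. The sum of all $I_t$ has expectation at most $\log M$. Hence
\begin{align*}
Cn_0\le\log M+k_1/k_0 .
\end{align*}
Suppose $C_1<\infty$. The function $\log(1/\delta)$ is convex in $\brho$, and up to the stopping time it lies in $[0,\log(1/\eta)+C_2]$. Lemma~\ref{lem:steps}(b) then gives
\begin{align*}
C_1n_1\le\log(1/\eta)+C_2+2k_2C_1 .
\end{align*}
If $C_1=\infty$, take $\eta=0$ and an output $y$ with $W_{x^+}(y)>0=W_{x^-}(y)$. Each confirmation step produces $y$, and so $\delta_{t+1}=0$, with probability at least $W_{x^+}(y)/2$. Hence $n_1\le2/W_{x^+}(y)$. In both cases the error probability is at most $\eta$, and $\E[\tau]\le L+\log(1/\eta)/C_1+O(1)$.

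Following \cite{Polyanskiy2011}, for $\eta\le\epsilon$ run this scheme with probability $\frac{1-\epsilon}{1-\eta}$ and otherwise stop at time $0$. The error probability is at most $\epsilon$. For $C_1=\infty$ this finishes the proof. For $C_1<\infty$ take $\eta=(1+\log M+1/\epsilon)^{-1}$. Then $\eta L$ and $\eta\log(1/\eta)$ are bounded, so the factor $1/(1-\eta)$ costs $O(1)$, and \eqref{eq:dmc} follows. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:bsc}}

Lemma~\ref{lem:pot}(b) bounds $\kappa_-$. Since $d=\tanh(C_2/2)$, both $C_2/d$ and $1/d-2/C_2$ are positive and increase with $C_2$. For $C_2\ge8$ we have $\kappa_+=2+4/(e^{C_2}-1)-2/C_2<2$. Hence $0<\kappa_+<2$ for every $p$.

\emph{Lower bounds.} Take $F$ from Lemma~\ref{lem:pot}(b). In \eqref{eq:basic}, use $H(\brho)\le h(\delta)+\delta\log(M-1)$. The function $F(1-\delta)-[h(\delta)+\delta\log(M-1)]/C$ is convex and nonincreasing on $(0,1-1/M]$. By Jensen's inequality we may evaluate it at $\delta=\epsilon$, which gives \eqref{eq:bscconv}. The left side of \eqref{eq:window} follows from Lemma~\ref{lem:conv} and $\Lambda(a-\kappa_-,\epsilon)\ge\Lambda(a,\epsilon)-\kappa_-$.

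\emph{Upper bound.} The aim is to remove the term $\Gamma$ from \eqref{eq:episodes}. An SED partition can be badly unbalanced only if two messages have large posteriors at once, and random coding makes this unlikely.

\begin{lemma}\label{lem:two}
Let $\brho^\circ(m)$ be the belief state on the BSC after $m$ random steps and no others. For each fixed $v>0$, the probability that two entries of $\brho^\circ(m)$ are at least $v$ for some $m\ge0$ tends to $0$ as $M\to\infty$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:two}.
\end{IEEEproof}

Let $\eta$ attain the minimum in $\Lambda(\log(M/2)/C,\epsilon)$, and put $B=\log(1/\eta)$. For large $M$ we have $B\ge C_2$ for every $\epsilon$. This is clear if $\epsilon\le e^{-C_2}$, and otherwise $\eta=1/L$ does better than any $\eta>e^{-C_2}$.

Fix $\beta\in(0,1/2)$ and use the episode scheme, stopping at $\tau'$. A free step is a random step if $r_t<\beta$, and obeys \eqref{eq:sed} otherwise. For an episode that starts at $u$, let $k\ge0$ satisfy $u+kC_2\le B<u+(k+1)C_2$. Choose the target at random between these two levels, with probabilities such that $e^{-U^*}$ has mean $\eta$ given $u$ and success. The error probability is then at most $\E[e^{-U^*}]=\eta$. Hoeffding's lemma \cite{Hoeffding}, applied given $u$ and success, and the bound $U^*\le B+C_2$ give $\E[U^*]\le B+\min\{C_2^2/8,C_2\}$. By Lemmas~\ref{lem:f}(b) and \ref{lem:episodes},
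\begin{align}
\E[\tau']\le\frac{\log(M/2)}{C}+\frac B{C_1}+\kappa_++\Gamma.\label{eq:upper}
\end{align}
We claim that $\limsup_{M\to\infty}\sup_\eta\Gamma=O(\beta)$. Given the claim, run the scheme with probability $\frac{1-\epsilon}{1-\eta}\le1$ as before, and let $M\to\infty$ and then $\beta\to0$. This turns \eqref{eq:upper} into the right side of \eqref{eq:window}. It remains to prove the claim.

\emph{Random steps.} Each contributes at most $\|\brho\|^2$ to $\Gamma$. Let $\beta'=e^{C_2}\beta$. Let $\phi(x)=x^2$ for $x\le\beta'$, continued along its tangent for $x>\beta'$. The function $\sum_i\phi(\rho_i)$ is convex and lies in $[0,2\beta']$. It coincides with $\|\brho\|^2$ before and after each random step. By Lemma~\ref{lem:steps}(a), the random steps contribute at most $2\beta'/k_0$ in total.

\emph{Free SED steps.} Let $V$ be their number. In each of them $r_t\ge\beta$ and $\Delta\le1/3$, so \eqref{eq:drifts} gives $\Dr\|\brho\|^2\ge4d^2\beta^2/9=:1/K_\beta$. Thus, from any stopping time on, the conditional expected number of such steps is at most $K_\beta$. Fix $v>0$, and let $\zeta$ be the first time at which a free SED step is made while two posteriors are at least $v$. Earlier free SED steps have $\Delta<v$. The total contribution to $\Gamma$ is therefore at most
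\begin{align}
K_\beta\big(v^2+\Pr\{\zeta<\infty\}\big).\label{eq:sedpart}
\end{align}

Let $V'$ be the number of steps in failed episodes. By the martingale property, an episode running at time $t$ fails with conditional probability at most $2\delta_t$. Hence $\E[V']\le2k_2$ by Lemma~\ref{lem:steps}(b). All episodes before $\zeta$ have failed, so at most $V+V'$ steps before $\zeta$ are not random steps.

Generate in advance an infinite random codebook and an independent noise sequence, and let the $m$th random step use their $m$th entries. Other steps use separate noise. The codebook and its noise define a process $\brho^\circ$ as in Lemma~\ref{lem:two}. If $m$ random steps and at most $J$ other steps precede time $t$, then Bayes' rule gives $\rho_i^\circ(m)\ge e^{-JC_2}\rho_i(t)$ for all $i$. Markov's inequality and Lemma~\ref{lem:two}, with threshold $ve^{-JC_2}$, give
\begin{align*}
\Pr\{\zeta<\infty\}\le\frac{K_\beta+2k_2}{J}+o(1),
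\end{align*}
uniformly in $\eta$. Letting $M\to\infty$, then $J\to\infty$, then $v\to0$ shows that the free SED steps contribute $o(1)$. This proves the claim. \hfill\IEEEQED

\section{Numerical Comparison}\label{sec:num}

The series for $\varphi$ and $\psi$ give $C_1\ge4C$ and $C\le d^2\log2$. The bound in Theorem~\ref{thm:yw} therefore exceeds $L+n/d+4$. In contrast, \eqref{eq:sedbound} is at most
\begin{align*}
L+\frac nd+\frac1d-\frac{0.188}{d^2}<L+\frac nd+\frac43 .
\end{align*}
Next, $\log2p\le-\log2q$ gives $C\le d\log2q$, so $1/d\le(\log2q)/(qC)$. Also $\log(M/2)+9/16<\log(M-1)$ for $M\ge9$. Hence \eqref{eq:sedbound} lies below \eqref{eq:prior} for every $p$, every $\epsilon$ and every $M\ge9$.

Table~\ref{tab:bounds} evaluates the bounds in the setting of \cite{YangWesel}. Table~\ref{tab:window} lists the window in \eqref{eq:window}. For the BSC$(0.11)$, whose capacity is about half a bit, the window is narrower than one channel use.

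\begin{table}[ht]
\centering
\caption{Bounds on $\E[\tau]-L$ for $p=0.05$, $\epsilon=10^{-3}$ and $M=2^{25}$}
\label{tab:bounds}
\begin{tabular}{lc}
\toprule
Upper bound of Yang and Wesel (Theorem~\ref{thm:yw}) & $9.26$\\
Upper bound of Yang \emph{et al.} \cite{Yang2022} & $5.43$\\
Expression \eqref{eq:prior} & $4.70$\\
Upper bound of Theorem~\ref{thm:sed} & $4.18$\\
Lower bound for all codes, Theorem~\ref{thm:bsc}(a) & $0.99$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{The constants in \eqref{eq:window}, in channel uses}
\label{tab:window}
\begin{tabular}{ccccc}
\toprule
$p$ & $0.05$ & $0.11$ & $0.25$ & $p\to1/2$\\
\midrule
$\kappa_-$ & $0.171$ & $0.156$ & $0.114$ & $0$\\
$\kappa_+$ & $0.841$ & $0.661$ & $0.454$ & $1/4$\\
\bottomrule
\end{tabular}
\end{table}

\appendices

\section{Proof of Lemma~\ref{lem:steps}}\label{app:steps}

(a) For each draw, the information equals $C-D(Q_t\|Q^*)$. By independence,
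\begin{align*}
\E[D(Q_t\|Q^*)]\le\E[\chi^2(Q_t\|Q^*)]=\|\brho\|^2\sum_xP^*(x)\chi^2(W_x\|Q^*).
\end{align*}
The last sum serves as $k_1$. Given $x_i$, the mean of $Q_t$ is $\rho_iW_{x_i}+(1-\rho_i)Q^*$. Since $\chi^2(P\|Q)\ge\|P-Q\|_1^2$, Jensen's inequality and $\rho_i\le1/2$ give
\begin{align*}
\E[\chi^2(W_{x_i}\|Q_t)]\ge\frac14\sum_xP^*(x)\|W_x-Q^*\|_1^2=:k_0>0 .
\end{align*}
Now apply \eqref{eq:drifts}.

(b) Here $Q_t=r_tW_{x^+}+\delta_tW_{x^-}$ and $\delta_{t+1}\le\delta_tW_{x^-}(Y_{t+1})/Q_t(Y_{t+1})$. By \eqref{eq:Ismall},
\begin{align*}
\Dr\log(1/\delta)\ge D(Q_t\|W_{x^-})=r_tC_1-I_t\ge(1-2\delta_t)C_1 .
\end{align*}
Similarly,
\begin{align*}
\Dr(-\sqrt\delta)\ge\frac{\sqrt{\delta_t}}2\sum_y\Big(\sqrt{Q_t(y)}-\sqrt{W_{x^-}(y)}\Big)^2\ge\frac{\delta_t}8\|Q_t-W_{x^-}\|_1^2\ge\frac{\delta_t}{32}\|W_{x^+}-W_{x^-}\|_1^2 .
\end{align*}
The function $-\sqrt\delta$ is convex in $\brho$ and lies in $[-1,0]$. So \eqref{eq:dynkin} gives the claim with $k_2=32/\|W_{x^+}-W_{x^-}\|_1^2$.

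\section{Proof of Lemma~\ref{lem:f}}\label{app:f}

(a) The log-odds $u$ has drift $C_1$ if the isolated message is $\theta$, and $-C_1$ otherwise. Hence $\psi(s)=ru-(1-r)u$ has drift $C_1$. The output depends on $\theta$ only through whether $\theta$ is the isolated message, so $\varphi(s)=\log2-h(r)$ has drift $I_t$.

(b) The coefficients of $s^{2k}$ in $\psi$ and $\varphi$ are positive, and their ratio $4k$ increases with $k$. Hence $\psi/\varphi$ increases on $(0,1)$. It equals $C_1/C$ at $s=d$, so $f\le0$ for $|s|\le d$.

Let $r\in[1/2,q]$, so that $0\le s\le d$. Then $w(r)-s=1-r/q\ge0$ and $\varphi(s)/C\le s^2/d^2\le s/d$. Using $\psi(s)=su$ and then $\psi(s)\ge2s^2$, we get
\begin{align*}
|f(r)|\le\frac sd-\frac{su}{C_1}=s\,\frac{C_2-u}{C_1},\qquad
|f(r)|\le\frac{s^2}{d}\left(\frac1d-\frac2{C_2}\right)\le s\left(\frac1d-\frac2{C_2}\right).
\end{align*}
Dividing by $w(r)\ge s$ completes the proof.

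\section{Proof of Lemma~\ref{lem:pot}}\label{app:pot}

\subsection{General Channels}

Put $c=e^{-C_2}/4$ and $\delta_*=ce^{-C_2}C/C_1$, and define
\begin{align*}
g(\delta)=\frac1{C_1}\left[\log\frac{\delta_*}{\delta}+2\sqrt{\frac{\delta}{\delta_*}}-2\right],\qquad F(1-\delta)=g(\min\{\delta,\delta_*\}).
\end{align*}
The function $g$ decreases on $(0,\delta_*]$ and has its global minimum $0$ at $\delta_*$. Properties 1 and 3 hold with $\kappa=(\log(1/\delta_*)+2)/C_1$. We check property 2.

If $\delta_t>e^{C_2}\delta_*$, then $F$ vanishes before and after the step, and $I_t\le C$ suffices. Otherwise $\delta_t\le1/4$. Every message other than the leader then has $1-\rho_i(t+1)\ge\frac34e^{-C_2}>\delta_*$. Let $\tilde Q$ be the output law given that $\theta$ is not the leader. Put $\lambda=\tilde Q(Y_{t+1})/Q_t(Y_{t+1})$ and $\bar\delta=\min\{\delta_t,\delta_*\}$. Then
\begin{align*}
F(r_t)=g(\bar\delta),\qquad F(r_{t+1})=g(\min\{\lambda\delta_t,\delta_*\})\le g(\lambda\bar\delta).
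\end{align*}
With $\mathsf h^2=\sum_y\big(\sqrt{Q_t(y)}-\sqrt{\tilde Q(y)}\big)^2$, this gives
\begin{align*}
\Dr F\le\frac1{C_1}\left[D(Q_t\|\tilde Q)-\mathsf h^2\sqrt{\bar\delta/\delta_*}\right].
\end{align*}
Since $Q_t/\tilde Q\le e^{C_2}$, we have $D(Q_t\|\tilde Q)\le\chi^2(Q_t\|\tilde Q)\le4e^{C_2}\mathsf h^2=\mathsf h^2/c$. Convexity gives $D(Q_t\|\tilde Q)\le C_1$. Therefore
\begin{align*}
\Dr F\le1-c\sqrt{\bar\delta/\delta_*}\le1-c\,\bar\delta/\delta_* .
\end{align*}
By \eqref{eq:Ismall}, $I_t/C\le e^{C_2}\bar\delta\,C_1/C=c\,\bar\delta/\delta_*$. Adding the two bounds gives property 2.

\subsection{The BSC}

Let $\tilde f(r)=f(r)-f'(q)(r-q)$. Since $f\le0$ on $[1/2,q]$ and $f(q)=0$, we have $f'(q)\ge0$. Differentiation gives $pf'(q)=\kappa_-$ and
\begin{align*}
f''(r)=\frac1{r(1-r)}\left[\frac1{C_1r(1-r)}-\frac1C\right].
\end{align*}
The bracket increases on $[1/2,1)$. It is nonnegative at $r=q$, because $C\ge d^2/2$ and $C_1\le2d^2/(1-d^2)=d^2/(2pq)$. So $F$ is convex, nonnegative and nondecreasing.

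On $[1/2,1)$, the function $\tilde f$ is first concave and then convex, and $q$ lies in the convex part. We have $\tilde f(q)=\tilde f'(q)=0$, so $\tilde f\ge0$ on the convex part. Since $\tilde f(1/2)=f'(q)d/2\ge0$, the same holds on the concave part. Thus
\begin{align}
\tilde f\ge0\quad\text{on }[1/2,1).\label{eq:tangent}
\end{align}
Property 1 is immediate. Property 3 follows from
\begin{align*}
F(1-\delta)=\frac{\log(1/\delta)}{C_1}-\frac{\log2}{C}-pf'(q)+O\Big(\delta\log\frac1\delta\Big),\qquad\delta\to0 .
\end{align*}
The series give $\varphi'(d)/\varphi(d)\ge2/d$, and $C_2\ge2d$ gives $\psi'(d)/\psi(d)\le1/d+1/(d(1-d^2))$. Hence
\begin{align*}
\kappa_-=(1-d)\left[\frac{\psi'(d)}{\psi(d)}-\frac{\varphi'(d)}{\varphi(d)}\right]\le\frac d{1+d}<\frac12 .
\end{align*}

We turn to property 2. If $r_t\le1/2$, no posterior exceeds $q$ after the step, so $\Dr F=0$. Let $r=r_t>1/2$. Only the leader can then exceed $q$. Under any partition, its next posterior has mean $r$ and lies in $[r_-,r_+]$. By convexity, $\Dr F$ is largest when the leader is isolated. Moreover $|\Delta|\ge s$, so isolation also maximizes $I_t$. We may therefore assume that the leader is isolated.

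Let $P_-=rp+(1-r)q$ be the probability of moving to $r_-=rp/P_-$. Lemma~\ref{lem:f}(a) holds for $\tilde f$ as well, because $\tilde f-f$ is affine:
\begin{align}
(1-P_-)\tilde f(r_+)+P_-\tilde f(r_-)-\tilde f(r)=1-I_t/C.\label{eq:ftilde}
\end{align}
If $r\ge q$, then $F(r)=\tilde f(r)$, and \eqref{eq:tangent} gives $F(r_\pm)\le\tilde f(r_\pm)$. Property 2 follows from \eqref{eq:ftilde}.

If $1/2<r<q$, then $\Dr F=(1-P_-)\tilde f(r_+)$. By \eqref{eq:ftilde}, we need $P_-\tilde f(r_-)\ge\tilde f(r)$. Symmetry and \eqref{eq:tangent} give $f(r_-)=f(1-r_-)\ge-f'(q)(r_--p)$. Hence
\begin{align*}
P_-\tilde f(r_-)\ge f'(q)P_-(1-2r_-)=f'(q)(q-r)\ge\tilde f(r),
\end{align*}
where the last step uses $f(r)\le0$.

\section{Proof of Lemma~\ref{lem:two}}\label{app:two}

At the first $m$ at which two entries are at least $v$, the conditional probability that $\theta$ is one of them is at least $v$. By symmetry it suffices to take $\theta=1$ and to show that $\Pr\{\mathcal B\}\to0$, where
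\begin{align*}
\mathcal B=\{\rho^\circ_1(m)\ge v\text{ and }\rho^\circ_j(m)\ge v\text{ for some }m\text{ and some }j\ne1\}.
\end{align*}

Write $\rho_j^\circ(m)\propto\omega_j(m)=e^{S_j(m)}/M$. Here $S_j$ gains $\log2q$ when the $j$th codeword agrees with the output, and $\log2p$ otherwise. The $S_j$ are independent random walks. The probability of agreement is $q$ for $j=1$ and $1/2$ for $j\ne1$. In particular, $S_1$ has drift $C$ and positive variance, and for every function $g\ge0$,
\begin{align}
M\,\E[\omega_2(m)\,g(\omega_2(m))]=\E[g(\omega_1(m))].\label{eq:tilt}
\end{align}
The sum $Z_m=\sum_{j\ne1}\omega_j(m)$ is a nonnegative martingale with mean less than $1$.

Fix $A>0$ and $\nu\in(0,1)$, and let $m_1=\lceil L+A\sqrt L\rceil$. By the central limit theorem, $\Pr\{S_1(m_1)\le\log M+x\}$ tends to a limit $\mu_A>0$ that is the same for every fixed $x$, and $\mu_A\to0$ as $A\to\infty$. With probability at least $1-\nu$, we have $Z_m\le1/\nu$ for all $m$. We work on this event. Then $\mathcal B$ can occur at time $m$ only if $\omega_1(m)\le1/(v\nu)$.

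\emph{Late times.} The infimum of a random walk with positive drift is almost surely finite. So the probability that $\omega_1(m)\le1/(v\nu)$ for some $m>m_1$ is at most $\mu_A+o(1)$.

\emph{A lower bound on $Z_m$.} We have $Z_{m_1}\ge\sum_{j\ne1}\omega_j(m_1)\mathbf 1\{\omega_j(m_1)\le1\}$. By \eqref{eq:tilt}, the mean of this sum tends to $\mu_A$. Its variance is at most $\E[\omega_1(m_1);\omega_1(m_1)\le1]$, which tends to $0$ by the central limit theorem. Thus $\Pr\{Z_{m_1}\ge\mu_A/2\}\to1$. Once $Z$ falls below $\nu$, it later reaches $\mu_A/2$ with probability at most $2\nu/\mu_A$. Hence $Z_m\ge\nu$ for all $m\le m_1$, except with probability $2\nu/\mu_A+o(1)$.

\emph{Early times.} When $\nu\le Z_m\le1/\nu$, the event $\mathcal B$ can occur at time $m$ only if $v\nu\le\omega_1(m)\le1/(v\nu)$ and $\omega_j(m)\ge v\nu$ for some $j\ne1$. By independence, the probability that this happens for some $m$ is at most
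\begin{align*}
\sum_m\Pr\Big\{v\nu\le\omega_1(m)\le\frac1{v\nu}\Big\}\cdot\sup_mM\Pr\{\omega_2(m)\ge v\nu\}.
\end{align*}
The first factor is the expected number of visits of $S_1$ to an interval of fixed length, so it is bounded uniformly in $M$. By \eqref{eq:tilt},
\begin{align*}
M\Pr\{\omega_2(m)\ge v\nu\}=\E[1/\omega_1(m);\,\omega_1(m)\ge v\nu].
\end{align*}
This vanishes unless $m\ge\log(v\nu M)/\log2q$. It is also $O(m^{-1/2})$, because $S_1(m)$ lies on a lattice of span $C_2$ and its binomial atoms are $O(m^{-1/2})$. So the second factor tends to $0$.

Altogether, $\limsup_M\Pr\{\mathcal B\}\le\nu+\mu_A+2\nu/\mu_A$. Let $\nu\to0$ and then $A\to\infty$.

\begin{thebibliography}{99}
\bibitem{Shannon1956} C. E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol. 2, no. 3, pp. 8--19, 1956.
\bibitem{Burnashev1976} M. V. Burnashev, ``Data transmission over a discrete channel with feedback. Random transmission time,'' \emph{Probl. Peredachi Inf.}, vol. 12, no. 4, pp. 10--30, 1976.
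\bibitem{Horstein1963} M. Horstein, ``Sequential transmission using noiseless feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 9, no. 3, pp. 136--143, 1963.
\bibitem{Naghshvar2012} M. Naghshvar, M. Wigger, and T. Javidi, ``Optimal reliability over a class of binary-input channels with feedback,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2012.
\bibitem{Naghshvar2015} M. Naghshvar, T. Javidi, and M. Wigger, ``Extrinsic Jensen--Shannon divergence: Applications to variable-length coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 4, 2015.
\bibitem{YangWesel} H. Yang and R. D. Wesel, ``Finite-blocklength performance of sequential transmission over BSC with noiseless feedback,'' arXiv:1902.00593.
\bibitem{Yang2022} H. Yang, M. Pan, A. Antonini, and R. D. Wesel, ``Sequential transmission over binary asymmetric channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, 2022, arXiv:2111.15042.
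\bibitem{Antonini2024} A. Antonini, R. Gimelshein, and R. D. Wesel, ``Achievable rates and low-complexity encoding of posterior matching for the BSC,'' \emph{IEEE Trans. Inf. Theory}, 2024.
\bibitem{YavasPM} R. C. Yavas, ``Posterior matching over binary-input memoryless symmetric channels: Non-asymptotic bounds and low-complexity encoding,'' arXiv:2604.03038, 2026.
\bibitem{Polyanskiy2011} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Feedback in the non-asymptotic regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 8, pp. 4903--4925, 2011.
\bibitem{YavasTan} R. C. Yavas and V. Y. F. Tan, ``Variable-length feedback codes over known and unknown channels with non-vanishing error probabilities,'' \emph{IEEE Trans. Inf. Theory}, 2025.
\bibitem{YavasConverse} R. C. Yavas, ``A tight second-order converse bound for variable-length feedback codes,'' arXiv:2609.11368, 2026.
\bibitem{Wald} A. Wald, \emph{Sequential Analysis}. Wiley, 1947.
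\bibitem{Berlin2009} P. Berlin, B. Nakibo\u{g}lu, B. Rimoldi, and E. Telatar, ``A simple converse of Burnashev's reliability function,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 7, 2009.
\bibitem{Hoeffding} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol. 58, pp. 13--30, 1963.
\end{thebibliography}

\end{document}
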